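\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textheight=8.85in, textwidth=6.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The congruence families of MacMahon's sums-of-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $MO(a;n)$ be MacMahon's generalized sum-of-divisors function. Amdeberhan, Ono and Singh found families of congruences
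$$MO(Mm+a;Mn+b)\equiv 0\pmod M\qquad (m,n\geq 0)$$
for $M=3,11,17$. We determine all such families, for every modulus. They exist exactly when $M=3^i11^j$ or $M=17\cdot 3^i11^j$. More generally, we give a closed formula for the greatest common divisor of the numbers $MO(Am+a;Bn+b)$, under a condition that holds whenever $B$ is squarefree, a prime power, or prime to $b$. Its prime factors then lie in $\{3,5,7,11,17\}$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Ramanujan's partition congruences modulo $5$, $7$ and $11$ raised two questions: do they lift to higher powers, and are there any others? The same questions arise for the generalized divisor sums of MacMahon \cite{MacMahon}, which are defined by $\mathcal U_0(q):=1$ and
$$
\mathcal U_a(q)=\sum_{n\geq0}MO(a;n)q^n:=\sum_{0<k_1<\cdots<k_a}\frac{q^{k_1+\cdots+k_a}}{(1-q^{k_1})^2\cdots(1-q^{k_a})^2}.
$$
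In settling a conjecture of Amdeberhan-Andrews-Tauraso \cite{AAT}, Amdeberhan-Ono-Singh \cite[Th.~1.6]{AOS} proved that
\begin{equation}\label{family}
MO(Mm+a;Mn+b)\equiv0\pmod M\qquad\text{for all } m,n\geq0
\end{equation}
when $(M,a,b)$ is $(3,2,1)$, $(3,2,2)$, $(11,10,7)$ or $(17,16,15)$. Sellers-Tauraso \cite{ST} found further families. These include $(11,4,6)$, families modulo $9$, and families modulo $5$ and $7$ such as $MO(25m+24;25n+22)\equiv0\pmod 5$. Here we answer both questions for \eqref{family}.

\begin{theorem}\label{Moduli} The following are true:

\noindent
(i) If $0\leq b<11^k$ and $8b\equiv1\pmod{11^k}$, then for all $m,n\geq0$ we have
$$MO(11^km+11^k-1;\,11^kn+b)\equiv0\pmod{11^k}.$$

\noindent
(ii) A positive integer $M$ admits a family \eqref{family}, with $0\le a,b<M$, if and only if $M=3^i11^j$ or $M=17\cdot3^i11^j$ for some $i,j\geq0$.
\end{theorem}

This follows from a formula for the best possible modulus on a pair of progressions. To state it, we attach integers $w_j$ to each odd prime $p$. We let $w_0:=0$, and for $j\geq1$ we let
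$$
w_j:=\begin{cases}
\lfloor 3j/2\rfloor+1&\text{if } p=3,\\
\lfloor j/2\rfloor&\text{if } p=5,7,\\
j&\text{if } p=11\text{ and }22\nmid j,\\
j+1&\text{if } p=11\text{ and }22\mid j,\\
\lceil j/2\rceil&\text{if } p=17,\\
0&\text{otherwise.}
\end{cases}
$$
For $j\geq0$ we let $w_j^{+}:=w_j^-:=w_j$, with the following exceptions:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
$p=3$&$w_j^+:=w_j+1$ for $j=0$ and odd $j$,&$w_j^-:=w_j+3$ for even $j\geq2$;\\
$p=5$&$w_j^+:=w_j+1$ for even $j\geq2$;&\\
$p=7$&$w_j^+:=w_j+1$ for even $j\geq2$,&$w_j^-:=w_j+1$ for all $j\geq1$;\\
$p=11$&$w_j^+:=w_j+1$ for $j\equiv7\bmod 22$,&$w_j^-:=w_j+1$ for $j\equiv19\bmod 22$.
\end{tabular}
\end{center}
For $D\in\Z$ and $k\geq0$, we then define
$$
\omega_p(D,k):=\begin{cases}w_k&\text{if } p^k\mid D,\\ w_j^{\pm}&\text{if } D=p^jD'\text{ with } j<k\text{ and }\leg{D'}p=\pm1.\end{cases}
$$
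Given $0\leq a<A$ and $0\leq b<B$, we let
$$
G:=\gcd_{m,n\geq0}MO(Am+a;Bn+b),\qquad \Pi:=(a+1)(2a+3),\qquad D_0:=8b-(2a+1)^2 .
$$

\begin{theorem}\label{GCD} The following are true:

\noindent
(i) Every prime factor of $G$ is odd, divides $B$, and does not divide $b$.

\noindent
(ii) Let $p$ be an odd prime, and let $B=p^kB'$ with $k\geq1$ and $p\nmid B'$. Suppose that $\gcd(b,B')=\gcd(b^2,B')$, and put $e:=v_p(\gcd(A,\Pi))$. Then we have
$$
v_p(G)=\begin{cases}
\min\{e,1\}&\text{if } p=3\text{ and } b\equiv1\pmod3,\\
\min\{e+1,\omega_3(D_0,k)\}&\text{if } p=3\text{ and } b\equiv2\pmod3,\\
\omega_p(D_0,\min\{e,k\})&\text{if } p\in\{5,7,17\},\\
\min\{e,\omega_{11}(D_0,k)\}&\text{if } p=11,\\
0&\text{otherwise,}
\end{cases}
$$
except in the following two cases, where $v_p(G)$ is larger by exactly one.
\begin{itemize}
\item[(E3)] $p=3$, $9\mid\gcd(A,B)$, and $a\equiv b\equiv2\pmod9$.
\item[(E7)] $p=7$, $e$ is odd, $7^{e+1}\mid\gcd(A,B)$, and modulo $7^{e+1}$ we have $2a+1\equiv-\rho-7^e\mu$ and $8b\equiv\rho^2+7^e\beta$, where
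$$(\rho,\mu,\beta)\in\{(1,1,1),(1,1,5),(1,2,3),(2,1,2),(2,1,3),(2,2,6)\}.$$
\end{itemize}
\end{theorem}

In particular, $G$ is completely determined if $B$ is squarefree, a prime power, or prime to $b$.

\begin{example}
Let $A=B=p^k$ with $k\ge1$, let $a=p^k-1$, and let $8b\equiv1\pmod{p^k}$. For $p=3,5,7,11,17$ we find that $G$ equals
$$3^{k+1},\qquad 5^{\lfloor k/2\rfloor},\qquad7^{\lfloor k/2\rfloor},\qquad11^k,\qquad17^{\lceil k/2\rceil},$$
and $G=1$ for every other odd prime. The first instances of (E3) and (E7) include
$$MO(9m+2;9n+2)\equiv0\pmod{27}\qquad\text{and}\qquad MO(49m+20;49n+1)\equiv0\pmod7.$$
\end{example}

The list of all families \eqref{family} requires no hypothesis.

\begin{corollary}\label{List}
Let $0\leq a,b<M$. Then \eqref{family} holds if and only if each prime power $p^k\,\|\,M$, with $k\ge1$, satisfies one of the following:

\noindent
(i) $p^k=3$, and $(a,b)\equiv(0,1),(2,1),(0,2),(1,2)$ or $(2,2)\pmod3$.

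\noindent
(ii) $p=3$, $k\geq2$, $3^{k-1}\mid\Pi$ and $\omega_3(D_0,k)\geq k$.

\noindent
(iii) $p^k=27$ and $a\equiv b\equiv2\pmod9$.

\noindent
(iv) $p=11$, $11^k\mid\Pi$ and $\omega_{11}(D_0,k)\geq k$.

\noindent
(v) $p^k=17$, $17\mid\Pi$ and $17\mid D_0$.
\end{corollary}

\begin{remark}
The hypothesis in Theorem~\ref{GCD} (ii) cannot simply be dropped. We shall see that
\begin{equation}\label{CM}
MO(7m+6;63n+15)\equiv0\pmod7,
\end{equation}
whereas the formula would give $v_7(G)=0$. When the hypothesis fails, we prove only part (i). We also do not classify congruences for a single small index, such as $MO(2;5n+2)\equiv0\pmod5$ from \cite{AAT}.
\end{remark}

The families in \cite{AOS,ST} are deduced term by term from congruences for the $3$-colored partition function, which is given by $\sum c_3(n)q^n=\prod(1-q^n)^{-3}$. We show that every family arises in this way. We therefore need exact valuations for $c_3(n)$.

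\begin{theorem}\label{Colored}
If $p$ is an odd prime, $k\geq0$ and $0\leq b<p^k$, then we have
$$\min_{n\geq0}v_p\big(c_3(p^kn+b)\big)=\omega_p(8b-1,k).$$
\end{theorem}

Lower bounds of this kind go back to Atkin \cite{Atkin}, Gordon \cite{Gordon} and Hughes \cite{Hughes} (see also \cite{Hirschhorn,SB}). The existence of congruences with $k=1$ was studied by Kiming-Olsson \cite{KO} and Boylan \cite{Boylan}. What matters here is equality, for every $p$, $k$ and $b$. We prove both inequalities.

In Section~\ref{Section2} we deduce Theorems~\ref{Moduli} and \ref{GCD} and Corollary~\ref{List} from Theorem~\ref{Colored}. In Section~\ref{Section3} we prove Theorem~\ref{Colored}, using modular forms modulo $p$ for large primes and $p$-adic estimates for small ones.

\section{Proofs of Theorems~\ref{Moduli} and \ref{GCD}}\label{Section2}

\subsection{Nuts and Bolts}
We write $v:=v_p$. The valuation of a $q$-series is the least valuation of its coefficients. With $q=e^{2\pi iz}$, we let
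$$f:=\eta(z)^{-3}=\sum_Dc(D)q^{D/8},\qquad\text{so that } c(8n-1)=c_3(n).$$
For $D\equiv-1\pmod8$, we let $f_{D,B}$ be the sum of the terms $c(D')q^{D'/8}$ with $D'\equiv D\pmod{8B}$. Theorem~\ref{Colored} asserts that $v(f_{D,p^k})=\omega_p(D,k)$.

For odd $r\geq1$, we define integers $P_r(i)$ by
\begin{equation}\label{Pdef}
\sum_{i\geq0}P_r(i)T^i:=\frac{1+T}{(1-T)^{r+1}},\qquad\text{that is,}\qquad P_r(i)=\frac{r+2i}{r}\binom{r+i-1}{i}.
\end{equation}
For $i\geq1$, the closed form gives
\begin{equation}\label{Prec}
i(r+i)P_r(i)=(r+1)(r+2)P_{r+2}(i-1).
\end{equation}
The identity of MacMahon and Andrews-Rose \cite[Cor.~2]{AR} says that
$\mathcal U_a=f\cdot\sum_{i}(-1)^iP_r(i)q^{(r+2i)^2/8}$, where $r=2a+1$. Writing $x:=r+2i$, we obtain
\begin{equation}\label{sieved}
\sum_{N\equiv b\ (\mathrm{mod}\ B)}MO(a;N)q^N=\sum_{i\geq0}(-1)^iP_r(i)\,q^{x^2/8}f_{8b-x^2,B}.
\end{equation}
For large $a$, there is no cancellation in this sum.

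\begin{lemma}\label{NoCancel}
Fix $p$ and $B$. If $a$ is sufficiently large, then the valuation of \eqref{sieved} is the least valuation of a summand on the right.
\end{lemma}

\begin{proof}
There are only $B$ series $f_{D,B}$. Choose $L\ge0$ so that each of them attains its valuation at an exponent $\leq L/8$. Divide \eqref{sieved} by the largest power of $p$ that divides every summand, and reduce modulo $p$. Each surviving summand begins at an exponent between $(x^2-1)/8$ and $(x^2+L)/8$. These intervals are disjoint if $r>L$, and so the first surviving term is not cancelled.
\end{proof}

The next lemma follows the method of Radu \cite{Radu} (see also \cite{Andersen}). We include a proof that covers $p=2$ and $p=3$.

\begin{lemma}\label{Cusps} The following are true:

\noindent
(i) If $\gcd(u,2B)=1$, then $v(f_{u^2D,B})=v(f_{D,B})$.

\noindent
(ii) If $p=2$, or $p\nmid B$, or $\leg{-D}p=1$, then $v(f_{D,B})=0$.
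\end{lemma}

\begin{proof}
Let $F$ be a weakly holomorphic modular function on $\Gamma(N)$ with integer coefficients, and let $\gamma\in\Gamma_0(p^m)$, where $p^m\,\|\,N$. Then $F\circ\gamma$ and $F$ have the same valuation at each prime above $p$. This is \cite[VII, Cor.~3.12]{DR}, applied to $F$ times a power of $\Delta$.

(i) Put $L:=8B$ and $g(z):=f(8z)$, so that $1/g\in S_{3/2}(\Gamma_0(64))$. We have
$$g_D(z):=f_{D,B}(8z)=\frac1L\sum_{j\bmod L}e^{-2\pi ijD/L}g(z+j/L).$$
Let $C$ be a large power of $L$, and choose $\gamma=\mat u*{C^2}d\in\SL_2(\Z)$. Then
$\mat1{j/L}01\gamma=\gamma_j\mat1{jd^2/L}01$,
where $\gamma_j\in\SL_2(\Z)$ has bottom row $(C^2,d_j)$ with $d_j\equiv d\pmod 8$. Since $C^2$ is a square, $\gamma$ and all the $\gamma_j$ have the same theta multiplier. Hence $(g_D/g)\circ\gamma=g_{u^2D}/g$, and (i) follows.

(ii) Write $B=B_0B_1$, where $B_0$ divides a power of $2p$ and $\gcd(B_1,2p)=1$. By hypothesis $-D$ is the square of a unit modulo $8B_0$, so by (i) we may assume that $D\equiv-1\pmod{8B_0}$. Consider
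$$\eta^3f_{D,B}=\frac1B\sum_{j\bmod B}e^{-2\pi ijD/8B}\,\frac{\eta(z)^3}{\eta(z+j/B)^3},$$
and let $\gamma=\mat10C1$, where $C$ is a large power of $2p$. The terms with $B_1\mid j$ add up to $B_1^{-1}\eta^3f_{-1,B_0}=B_1^{-1}+O(q)$. This function is fixed by $\gamma$, as its level divides a power of $2p$.

For any other $j$ we have $h:=\gcd(B+jC,BC)=B_0\gcd(j,B_1)<B$. After applying $\gamma$, the corresponding term has order $(1-h^2/B^2)/8>0$ at infinity. Therefore, the constant term of $(\eta^3f_{D,B})\circ\gamma$ is the $p$-adic unit $B_1^{-1}$.
\end{proof}

We remove the remaining primes from $B$ by a Chebotarev argument in the style of Serre \cite{Serre}.

\begin{lemma}\label{Galois}
Let $p$, $b$ and $B=p^kB'$ be as in Theorem~\ref{GCD} (ii), and let $a\geq1$. Then the least valuation of $MO(a;N)$ is the same on the class $b\bmod B$ as on the class $b\bmod{p^k}$.
\end{lemma}

\begin{proof}
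The series $\mathcal U_a$ is a sum of quasimodular forms of level one \cite{AR}. Up to a constant, it is thus a linear combination of derivatives of $E_2$ and of Hecke eigenforms. For $N\ge1$ we therefore have $MO(a;N)=\sum_s\lambda_sh_s(N)$, a finite sum with multiplicative functions $h_s$. By Deligne \cite{Deligne}, there are integral two-dimensional $p$-adic Galois representations $\varrho_s$, unramified outside $p$, such that
$$\sum_{t\geq0}h_s(\ell^t)T^t=\det\big(1-T\varrho_s(\mathrm{Frob}_\ell)\big)^{-1}\qquad\text{for all primes }\ell\neq p.$$
Fix $\nu\ge1$, and let $K$ be the field cut out by the $\varrho_s \bmod p^\nu$ and the $p^k$th roots of unity. By hypothesis, $B'=B_1B_2$ with $\gcd(b,B_1)=1$ and $B_2\mid b$.

Let $N\equiv b\pmod{p^k}$ be positive. Replace the prime factors $\ell\neq p$ of $N$ by distinct primes not dividing $B$ that have the same Frobenius classes in $K$. Call the result $N_1$.

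The recurrences for $h_s(\ell^t)$ are purely periodic modulo $p^\nu$. For sufficiently divisible $t\geq1$, we thus have $h_s(B_2^t)\equiv1\pmod{p^\nu}$ and $B_2^t\equiv1\pmod{p^k}$. Since $K\cap\Q(e^{2\pi i/B_1})=\Q$, there is a prime $\ell\nmid N_1B$ that splits completely in $K$ and satisfies $N':=\ell N_1B_2^t\equiv b\pmod{B_1}$.

Then $N'\equiv b\pmod B$, and $h_s(N')\equiv2h_s(N)\pmod{p^\nu}$ for every $s$. Letting $\nu\to\infty$, we see that $2MO(a;N)$ is a $p$-adic limit of values taken on the class $b\bmod B$. As $p$ is odd, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{GCD}}
Here $r$ runs over the numbers $2(Am+a)+1$. We keep $x=r+2i$, and we put
$$D:=8b-x^2=8b-r^2-4i(r+i).$$
Note that $P_r(0)=1$ and $P_r(1)=r+2$.

For (i), we take $r$ large. If $p=2$ or $p\nmid B$, then the summand $i=0$ of \eqref{sieved} has valuation zero by Lemma~\ref{Cusps} (ii). If $p$ is odd and divides $\gcd(b,B)$, we take $i=0$ when $p\nmid r$ and $i=1$ when $p\mid r$. Then $P_r(i)$ is a unit and $\leg{-D}{p}=1$, so this summand has valuation zero. In every case, Lemma~\ref{NoCancel} gives $p\nmid G$.

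We turn to (ii). Since $P_r(i)$ is a polynomial in $r$, every $r$ is a $p$-adic limit of large ones with the same $v(P_r(i))$. Lemmas~\ref{NoCancel} and \ref{Galois} and Theorem~\ref{Colored} therefore give
\begin{equation}\label{min}
v(G)=\min_{r,i}\tau(r,i),\qquad\text{where}\quad\tau(r,i):=v(P_r(i))+\omega_p(D,k).
\end{equation}
Taking $r=2a+1$ and $i=0$ shows that
\begin{equation}\label{upper}
v(G)\leq\omega_p(D_0,k).
\end{equation}
This settles the primes $p\notin\{3,5,7,11,17\}$. Every $r$ is congruent to $2a+1$ modulo $p^e$, and so $p^e\mid(r+1)(r+2)$. If $j:=\min\{e,v(i(r+i))\}$, then \eqref{Prec} gives
\begin{equation}\label{lower}
v(P_r(i))\geq e-j\qquad\text{and}\qquad D\equiv D_0\pmod{p^j}.
\end{equation}

We call $r$ \emph{exact} if $v((r+1)(r+2))=e$. Such $r$ exist by the definition of $e$. Suppose that $p\geq5$ and $e=0$. For exact $r$, both $P_r(0)$ and $P_r(1)$ are units, and the two values of $D$ differ by the unit $4(r+1)$. One of these values is prime to $p$, so $v(G)=0$, as claimed. For $p\geq5$ we may thus assume that $e\geq1$.

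If $e\geq1$, then an exact $r$ has the form $-\rho-p^eu$ with $\rho\in\{1,2\}$ and $p\nmid u$. Let $\mu\in[1,p-1]$ be the residue of $u$. The series \eqref{Pdef} is now $(1\pm T^\rho)(1-T)^{p^eu}$, which has two consequences.

\smallskip\noindent
(A) \emph{Suppose that $p^e\mid D_0$, and let $\beta:=(8b-\rho^2)/p^e$. As $i$ runs over the indices with $p\nmid P_r(i)$, the number $D/p^e$ takes exactly the values $\beta+2\rho y$ modulo $p$, where $y=-\mu,-\mu+2,\dots,\mu$.}

Indeed, these indices are $p^ei'$ and $p^ei'+\rho$ with $p\nmid\binom u{i'}$. By Lucas' theorem, the residues of these $i'$ modulo $p$ are $0,\dots,\mu$. It remains to square $x=\mp\rho+p^e(2i'-u)$. Note that at least two values occur.

\smallskip\noindent
(B) \emph{If $p\mid i$ and $0<i<p^e$, then $v(P_r(i))=e-v(i)$ and $D\equiv D_0+4\rho i\pmod{p^{v(i)+1}}$.}

This holds because $v\big(\binom{p^eu}{n}\big)=e-v(n)$ for $0<n<p^e$.

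\medskip\noindent
\textbf{The primes $5$, $7$ and $17$.}
Here $\omega_p(D_0,h+1)-\omega_p(D_0,h)\in\{0,1\}$ for all $h$. Hence \eqref{lower} gives $v(G)\geq\omega_p(D_0,\min\{e,k\})$. If $e\geq k$ or $v(D_0)<e$, this agrees with \eqref{upper}. So suppose that $e<k$ and $p^e\mid D_0$, in which case the lower bound is $w_e$.

If $p=17$, or if $p=5$ and $e$ is odd, then $w_e^\pm=w_e$, and a nonzero value in (A) attains the bound. If $p\in\{5,7\}$ and $e$ is even, we apply (B) with $i=\rho p^{e-1}$. This gives $\tau=1+w_{e-1}^+=w_e$.

Now let $p=7$, with $e$ odd. The bound is attained if some value in (A) is a nonzero square. If $v(A)=e$, we can choose $r$ with $\mu=6$, and then all values occur. Otherwise every $r$ is exact, with the same $\mu$. The values in (A) form a progression of $\mu+1$ terms with difference $4\rho$, and they all lie in $\{0,3,5,6\}$ precisely in the six cases (E7).

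In those cases, a nonzero value gives $\tau=w_e^-=w_e+1$, and no term is smaller. Indeed, if $v(D)=j<e$, then $\tau\geq e-j+\lfloor j/2\rfloor\geq w_e+1$. If $7^e\mid D$, then either $7\mid P_r(i)$, or (A) gives $\omega_7(D,k)\geq\min\{w_e^-,w_{e+1}\}=w_e+1$.

\medskip\noindent
\textbf{The prime $11$.}
Let $j$ be as in \eqref{lower}. If $j\geq k$ or $j>v(D_0)$, then $\omega_{11}(D,k)=\omega_{11}(D_0,k)$. Otherwise $11^j\mid D$ and $\omega_{11}(D,k)\geq w_j\geq j$, so that $\tau\geq e$. This gives the lower bound.

By \eqref{upper}, it remains to attain $\tau=e$ when $11\mid D_0$. We take $r$ exact and $i=3-\rho$. Then $P_r(i)$ is $r+2$ or $(r+1)(r+4)/2$, and it has valuation $e$. Since $11\nmid D$, we get $\tau=e$.

\medskip\noindent
\textbf{The prime $3$.}
The case $3\mid b$ is part (i). If $b\equiv1\pmod3$, then $\omega_3(D,k)$ is $0$ when $3\mid x$, and is $1$ otherwise. When $e=0$, an exact $r$ is divisible by $3$, so $\tau(r,0)=0$. When $e\geq1$, we have $\tau(r,0)=1$, and \eqref{lower} shows that $3\mid P_r(i)$ whenever $3\mid x$. Thus $v(G)=\min\{e,1\}$.

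Let $b\equiv2\pmod3$. Then $D\not\equiv-1\pmod3$, so $\omega_3(D,k)\geq j+1$ whenever $3^j\mid D$ and $j<k$. The argument used for $11$ gives $v(G)\geq\min\{e+1,\omega_3(D_0,k)\}$. By \eqref{upper}, we may assume that $\omega_3(D_0,k)\geq e+2$. Take $r$ exact.
\begin{itemize}
\item If $e=0$, then $\tau(r,0)=1$.
\item If $e\geq1$ and $\rho=2$, then $\tau(r,1)=e+1$.
\item If $e\geq2$ and $\rho=1$, then $k\ge2$ and $9\mid D_0$. By (B), we have $\tau(r,6)=e-1+w_1^-=e+1$.
\item If $e=\rho=1$, then $k\geq2$. Now (A) supplies a term with $\tau=w_1^-=2$, unless $9\mid A$, $\mu=1$ and $\beta\equiv-1\pmod3$. This is the case (E3).
\end{itemize}
In the case (E3), the values in (A) are $0$ and $1$, so the least $\tau$ with $3\nmid P_r(i)$ is $w_1^+=3$. If $3\mid P_r(i)$ and $3\nmid x$, then $\tau\geq1+w_1=3$. If $3\mid x$, then $3\mid P_{r+2}(i-1)$ by \eqref{Pdef}. Hence $9\mid P_r(i)$ by \eqref{Prec}, and again $\tau\geq3$. Thus $v(G)=3$. \qed

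\subsection{Proofs of Theorem~\ref{Moduli} and Corollary~\ref{List}}
We take $A=B=M$. If \eqref{family} holds, then Theorem~\ref{GCD} (i) shows that $M$ is odd and prime to $b$. The conditions of the corollary imply this as well: in (ii), (iv) and (v) they force $p\mid\gcd(\Pi,D_0)$, so that $8b\equiv1$ or $4\pmod p$. In both directions Theorem~\ref{GCD} (ii) therefore applies, and we must decide when $v(G)\geq k$.

This never happens for $p\in\{5,7\}$. Indeed, $\omega_p(D_0,h)<k$ for all $h\leq k$, and in the case (E7) we have $v(G)=(e+1)/2\le e<k$. For $p=17$ we have $v(G)\leq\lceil k/2\rceil$, which forces $k=1$ and gives (v). For $p=3$ and $p=11$, the formulas give (i)--(iv) directly. For all other primes $v(G)=0$. This proves the corollary, and it shows that no other moduli occur in Theorem~\ref{Moduli} (ii).

Conversely, let $M=3^i11^j$ or $17\cdot3^i11^j$, and take $a=M-1$ and $8b\equiv1\pmod M$. Then $M$ divides $\Pi$ and $D_0$, so the conditions of the corollary hold. \qed

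\section{Proof of Theorem~\ref{Colored}}\label{Section3}

For $F=\sum\alpha(D)q^{D/8}$, we let $F|U:=\sum\alpha(pD)q^{D/8}$, and we let $F^\pm$ be the part of $F$ with $\leg Dp=\pm1$. Put $F_j:=f|U^j$. By Lemma~\ref{Cusps} (i), it suffices to prove that
\begin{equation}\label{goal}
v(F_j)=w_j\qquad\text{and}\qquad v(F_j^\pm)=w_j^\pm\qquad\text{for all } j\geq0.
\end{equation}

\subsection{Modular forms modulo $p$}
Let $p\geq5$, and let $\Theta:=q\frac d{dq}$. For $\kappa\in\frac12\Z$, we let $\cM_\kappa$ be the set of reductions of the weight $\kappa$ forms $\eta^sg$, where $s\in\Z$ and $g$ is a $p$-integral holomorphic form on $\SL_2(\Z)$. The \emph{filtration} $\fil(F)$ of $F\neq0$ is the least $\kappa$ with $F\in\cM_\kappa$.

Multiplication by a suitable power of $\eta^p\equiv\eta(pz)$ turns $F$ into a form of integral weight and level one. It commutes with $\Theta$ and preserves weights modulo $p$. The theory of Serre and Swinnerton-Dyer \cite{SwD} therefore gives the following facts, for nonzero $F\in\cM_\kappa$.
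\begin{itemize}
\item[(a)] We have $\fil(F)\in\kappa+(p-1)\Z$ and $\fil(F^p)=p\fil(F)$. If $F$ begins with $q^{s/24}$, then $F/\eta^s$ is a holomorphic form of level one, and so $\fil(F)\geq s/2$.
\item[(b)] We have $\Theta F-\frac\kappa{12}E_{p+1}F\in\cM_{\kappa+2}$. If $\fil(F)\not\equiv0\pmod p$, then $\Theta F\ne0$ and $\fil(\Theta F)=\fil(F)+p+1$.
\item[(c)] The series $F|U$ lies in some $\cM_{\kappa'}$, and $(F|U)^p=F-\Theta^{p-1}F$.
\item[(d)] If $n\geq1$ and $\kappa+n\equiv1\pmod p$, then $\Theta^nF\in\cM_{\kappa+2n}$.
\item[(e)] If $\fil(F)+i\not\equiv0\pmod p$ for $0\leq i\leq\frac{p-1}2$, then $F^+\neq0$ and $F^-\neq0$.
\end{itemize}
For (d), recall from \cite[\S5.2]{Zagier} that $\sum_{i=0}^n\binom ni(\kappa+i)_{n-i}(-E_2/12)^{n-i}\Theta^iF$ is modular of weight $\kappa+2n$. For $i<n$, the rising factorial contains the factor $\kappa+n-1$. For (e), note that $F^\pm=0$ implies $\Theta^{(p+1)/2}F=\pm\Theta F$ for some sign, contrary to (b). Since $\fil(f)=-3/2$, fact (e) proves \eqref{goal} for $j=0$ and every $p\geq5$.

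For two forms of the same weight $\kappa$, we write $F\sim F'$ if $F-\lambda F'\in\cM_{\kappa-p+1}$ for some $\lambda\in\F_p^\times$. This is proportionality modulo the Hasse invariant $E_{p-1}$, whose zeros are simple and are the supersingular points. The relation respects products. Factors $E_{p+1}$ may be cancelled, since $E_{p+1}$ is prime to $E_{p-1}$ modulo $p$. The next lemma is a version of a known supersingular congruence (cf.\ \cite{Baker}).

\begin{lemma}\label{SS}
If $F\in\cM_\kappa$ and $\kappa>0$, then $F^{p^2}\sim E_{p+1}^{(p-1)\kappa}F$.
\end{lemma}

\begin{proof}
Every supersingular elliptic curve has a model over $\F_{p^2}$ whose Frobenius is $-p$. Frobenius then acts as $\pm1$ on the $2$-torsion and on the $3$-torsion, so the discriminant of this model is both a square and a cube in $\F_{p^2}$. Evaluating on such models, we see that
$$E_4^{p^2}-\Delta^{(p^2-1)/3}E_4\qquad\text{and}\qquad E_6^{p^2}-\Delta^{(p^2-1)/2}E_6$$
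vanish at every supersingular point. It follows that $F^{p^2}\sim\eta^{2\kappa(p^2-1)}F$.

Euler's series $\eta=\sum_{n\geq1}\leg{12}nq^{n^2/24}$ gives $(24\Theta)^{(p-1)/2}\eta=\eta-\leg{12}p\eta^{p^2}$ modulo $p$. By (b), this means that $\eta^{p^2}\sim E_{p+1}^{(p-1)/2}\eta$, and the lemma follows.
\end{proof}

\subsection{The primes $p=13$ and $p\geq19$}
For these primes we must show that no $F_j^\pm$ vanishes modulo $p$.

\begin{lemma}\label{Even}
If $0\neq h\in\cM_{p-5/2}$, then $h|U\in\cM_{(p-4)/2}$. If $h|U=0$, then $\Theta^{(p+7)/2}h\in\cM_{p+11/2}$.
\end{lemma}

\begin{proof}
By (d), we have $h':=\Theta^{(p+7)/2}h\in\cM_{2p+9/2}$. Applying $\Theta$ another $(p-9)/2$ times gives $\Theta^{p-1}h\in\cM_{p(p-4)/2}$. The first claim now follows from (a) and (c). If $\fil(h')=2p+9/2$, then by (b) each of these steps raises the filtration by $p+1$. In that case $\Theta^{p-1}h\neq h$, and so $h|U\neq0$.
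\end{proof}

We first show that $F_1\neq0$, as Ahlgren-Boylan \cite{AB} did for the partition function. By (d), we have $f':=(-8\Theta)^{(p+5)/2}f\in\cM_{p+7/2}$. If $f|U=0$, then Lemma~\ref{Even} and (b) force $f'\in\cM_{9/2}$, so that $f'=\eta^{-3}E_6$. However, we have
$$f'=q^{-1/8}(1\pm1029q+\cdots)\qquad\text{and}\qquad\eta^{-3}E_6=q^{-1/8}(1-501q+\cdots).$$
Thus $p$ divides $528=2^4\cdot3\cdot11$ or $1530=2\cdot3^2\cdot5\cdot17$, which is not the case.

Now let $j$ be odd, and suppose that $g:=F_j$ is a nonzero element of $\cM_{(p-4)/2}$. As $g$ has positive order at infinity, (a) gives $\fil(g)=(p-4)/2$, and so $\Theta g\neq0$. Then $g':=\Theta^3g$ is nonzero as well, and (a) and (d) give $\fil(g')=(p+8)/2$. By (e), applied to $g'$, we have $g^\pm\neq0$.

Put $h:=F_{j+1}$. By (b) and (c), we have
\begin{equation}\label{hp}
h^p=g-\Theta^{p-4}g'\sim E_{p+1}^{p-4}g'
\end{equation}
in weight $p(p-5/2)$. Hence $h\neq0$ and $\fil(h)=p-5/2$, and (e) gives $h^\pm\neq0$. By Lemma~\ref{Even}, the induction will be complete once we show that $h|U\neq0$.

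Let $H:=\Theta^{(p+5)/2}h$, which has weight $p(p+8)/2$. Using (b), Lemma~\ref{SS} and \eqref{hp} in turn, we find that
$$E_{p+1}^{p(p-4)}H\sim E_{p+1}^{(p-1)(p-5/2)}h\sim h^{p^2}\sim E_{p+1}^{p(p-4)}g'^{\,p}.$$
So there is a constant $\lambda$ for which $H_0:=H-\lambda g'^{\,p}$ has smaller weight than $H$. We have $\Theta H_0=\Theta^{(p+7)/2}h\neq0$. The exponents of $H_0$ are positive and congruent to $7/8$ modulo $1$, and so (a) gives
$$\tfrac{21}2\leq\fil(H_0)=\tfrac{p(p+8)}2-t(p-1)\qquad\text{for some integer } t>0.$$
This forces $t<p$, so that $\fil(H_0)\not\equiv0\pmod p$. By (b), we get $\fil(\Theta^{(p+7)/2}h)\geq p+23/2$. Lemma~\ref{Even} now shows that $h|U\neq0$. This proves \eqref{goal} for $p=13$ and $p\geq19$.

\subsection{An estimate for the $U$-operator}
For $p\in\{3,5,7,11,17\}$, we follow the method of Atkin \cite{Atkin}. We let
$$\Phi:=\eta(p^2z)^3/\eta(z)^3=q^{(p^2-1)/8}+\cdots\qquad\text{and}\qquad U_\lambda u:=(\Phi^\lambda u)|U\quad(\lambda=0,1).$$
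We define $L_j:=\eta(z)^3F_j$ for even $j$, and $L_j:=\eta(pz)^3F_j$ for odd $j$. Then $L_0=1$, and $L_{j+1}$ equals $U_1L_j$ for even $j$ and $U_0L_j$ for odd $j$. For $j\geq1$ the series $L_j$ has no constant term, and for odd $j$ its order is at least $(p^2-1)/8p$.

We expand these series in functions $J_\mu=q^\mu+\cdots\in\Z_p[[q]]$, to which we attach degrees $d_\mu$. For $p\leq7$, we take
$$J_\mu:=t^\mu\quad\text{and}\quad d_\mu:=\frac{12\mu}{p-1},\qquad\text{where}\quad t:=\left(\frac{\eta(pz)}{\eta(z)}\right)^{24/(p-1)}.$$
For $p\in\{11,17\}$, we let $d_\mu$ be the least $d$ with $\dim M_{(p-1)d}>\mu$. We take $J_\mu:=g_\mu/E_{p-1}^{d_\mu}$, where $g_\mu=q^\mu+\cdots$ is an integral form of level one and weight $(p-1)d_\mu$. For $u=\sum l_\mu J_\mu$, we put
$$\delta(u):=\inf_\mu\Big(v(l_\mu)-\frac{d_\mu}{p+1}\Big).$$

\begin{lemma}\label{Estimate}
The coefficient of $J_\nu$ in $U_\lambda u$ has valuation at least
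$$\frac{p\,d_\nu}{p+1}+\delta(u)-1-\frac{3\lambda}2.$$
\end{lemma}

\begin{proof}
It suffices to treat $u=J_\mu$. For rational $0\le\theta<p/(p+1)$, let $X(\theta)$ be the region of the $p$-adic modular curve of level one where the Hasse invariant has valuation at most $\theta$. We use three standard facts (see \cite[Prop.~2.6.2 and Ch.~3]{Katz}, and \cite{Loeffler} for $p\leq7$).

First, the functions $p^{\theta d_\mu}J_\mu$ form an orthonormal basis for the supremum norm on $X(\theta)$. Second, if $\theta<1/(p+1)$, then dividing by the canonical subgroup gives a finite flat map $X(\theta)\to X(p\theta)$ of degree $p$, whose trace is $pU$. Third, $\Delta(pz)/\Delta(z)$ has valuation $-12\theta$ where the Hasse invariant has valuation $\theta$.

Since $\Phi^8=\frac{\Delta(pz)}{\Delta(z)}\cdot\frac{\Delta(p^2z)}{\Delta(pz)}$, the function $\Phi$ has valuation at least $-\frac32(p+1)\theta$ on $X(\theta)$. So $U_\lambda J_\mu$ has valuation at least $-1-\theta d_\mu-\frac32\lambda(p+1)\theta$ on $X(p\theta)$. We expand in the orthonormal basis there, and let $\theta\to1/(p+1)$.
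\end{proof}

Each numerical congruence below is obtained by expanding the $q$-series involved, to at most $33$ terms. Lemma~\ref{Estimate} disposes of the $J_\nu$ that are not displayed.

\subsection{The primes $3$, $5$ and $7$}
The coefficients of $t$ in $U_11$, $U_0t$ and $U_1t$ are
$$(9,\,90,\,15)\ \text{ for } p=3,\qquad(9,\,315,\,9)\ \text{ for } p=5,\qquad(3,\,574,\,1)\ \text{ for } p=7.$$
Let $s:=4,2,1$ respectively, and write $U_\lambda t^\mu=\sum a_{\mu\nu}t^\nu$. The $a_{\mu\nu}$ are integers, and Lemma~\ref{Estimate} gives $v(a_{\mu\nu})\geq\frac{12(p\nu-\mu)}{p^2-1}-1-\frac{3\lambda}2$. Rounding up, we obtain
$$v(a_{\mu\nu})+s(\mu-1)\geq v(a_{11})+s(\nu-1)\qquad(\mu,\nu\geq1),$$
with strict inequality when $\mu>\nu=1$. Similarly, $v(a_{0\nu})\geq v(a_{01})+s(\nu-1)$ for $\lambda=1$. By induction, for every $j\geq1$ there is a unit $\varepsilon_j$ with
$$L_j=\varepsilon_jp^{w_j}\Big(t+\sum_{\mu\geq2}l_\mu t^\mu\Big),\qquad v(l_\mu)\geq s(\mu-1).$$
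In particular, $v(F_j)=w_j$.

For $p=7$ and $j\geq2$, all the $l_\mu$ are in fact divisible by $49$. For even $j$, this is because $v(a_{\mu\nu})+\mu-1\geq9/4$ when $\lambda=0$ and $\nu\geq2$. For odd $j$, it then follows from $U_1t=t+7^2\cdot253\,t^2+\cdots\equiv t\pmod{49}$.

Up to a unit, $p^{-w_j}F_j$ is therefore congruent to $t/\eta(pz)^3$ for odd $j$, and to $t/\eta(z)^3$ for even $j\ge2$. The moduli are $81$, $25$ and $49$ respectively, except that the modulus is $7$ when $(p,j)=(7,1)$. It remains to split these eta-quotients into square classes.

For $p=3$, we must treat $\eta(z)^{-3m}$ times a power of $\eta(3z)$. Here $m=1,4,5$ for $j=0$, for odd $j$, and for even $j\geq2$, and the exponents have $D=8n-1$, $8n+5$, $8n+7$ respectively. Jacobi's identity gives $\prod(1-q^n)^3=X(1-3qY)$ with $X,Y\in1+q^3\Z[[q^3]]$. Therefore, we have
$$\prod_{n\ge1}(1-q^n)^{-3m}=X^{-m}\sum_{n\geq0}\binom{m+n-1}n(3qY)^n.$$
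The parts with $n\equiv0,1,2\pmod3$ have valuations $0,1,2$ for $m\in\{1,4\}$, and $0,1,3$ for $m=5$. This gives \eqref{goal}.

For $p=5$, the two series are
$$\frac{\eta(5z)^3}{\eta(z)^6}=q^{3/8}+6q^{11/8}+\cdots,\qquad\frac{\eta(5z)^6}{\eta(z)^9}=q^{7/8}+9q^{15/8}+54q^{23/8}+255q^{31/8}+\cdots.$$
Modulo $5$ the second is $\eta(5z)^4\eta(z)$, which by Euler's series has no terms with $\leg D5=1$. Since $v(255)=1$, we obtain \eqref{goal}.

For $p=7$, the two series are
$$\frac{\eta(7z)}{\eta(z)^4}=q^{1/8}+4q^{9/8}+14q^{17/8}+\cdots,\qquad\frac{\eta(7z)^4}{\eta(z)^7}=q^{7/8}+7q^{15/8}+35q^{23/8}+140q^{31/8}+\cdots.$$
Modulo $7$ they are $\eta(z)^3$ and $\eta(7z)^3$, which are supported on $D=y^2$ and on $D=7y^2$. The coefficients $14$, $7$ and $140$ have valuation one, and this gives \eqref{goal} for $j\geq2$. For $j=1$ we use $c(7\cdot17)=7\cdot5083$ in place of $14$.

\begin{remark}
We can now prove \eqref{CM}. If $a\equiv6$ and $N\equiv1\pmod 7$, then \eqref{lower} shows that only the terms with $7\mid D$ contribute to $MO(a;N)$ modulo $7$. Since $F_1\equiv3\eta^3$, such a term requires $8N=x^2+7y^2$. This is impossible when $3\,\|\,N$.
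\end{remark}

\subsection{The prime $17$}
Here $J_1=\Delta E_4/E_{16}$ and $(d_1,\dots,d_5)=(1,2,3,3,4)$. We compute that
\begin{equation}\label{data17}
U_11\equiv17(2q^3+q^4+\cdots)\qquad\text{and}\qquad U_1J_1\equiv17(2q^3+6q^4+\cdots)\pmod{17^2}.
\end{equation}
By Lemma~\ref{Estimate}, both series in parentheses are combinations of $J_3$ and $J_4$ modulo $17$. In other words, they are combinations of $\Delta^3E_4^3$ and $\Delta^4$. The coefficient of $q^{17}$ in such a combination $\alpha q^3+\beta q^4+\cdots$ is $10\alpha+3\beta$ modulo $17$. In our two cases it is $6$ and $4$.

Write $\Lambda_j:=17^{-\lceil j/2\rceil}L_j=\sum l_\mu J_\mu$. For odd $j$, only $\mu\geq3$ occur. We claim that for $j\ge1$,
$$v(l_\mu)\geq\frac{17d_\mu-64}{18}\quad(j\text{ odd}),\qquad v(l_\mu)\geq\frac{17d_\mu-21}{18}\quad(j\text{ even}).$$
After rounding up, the first bound gives $\delta(\Lambda_j)\geq-3/18$, and the second gives $\delta(\Lambda_j)\geq-1/18$. By Lemma~\ref{Estimate}, each bound thus implies the other at the next step. Since $\delta(\Lambda_0)=0$, the claim follows.

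For even $j\geq2$, we also get $\delta(\Lambda_j-l_1J_1)\geq16/18$. Hence $\Lambda_j\equiv l_1J_1\pmod{17}$, and Lemma~\ref{Estimate} gives $U_1\Lambda_j\equiv l_1U_1J_1\pmod{17^2}$. By \eqref{data17}, the coefficient $l_1$ of $\Lambda_{2n}$ is congruent to $6\cdot4^{n-1}$, and so it is a unit.

Up to a unit, $17^{-\lceil j/2\rceil}F_j$ is therefore congruent to $q^{7/8}+\gamma q^{15/8}+\cdots$. Here $\gamma=1$ for $j=1$, $\gamma=6$ for odd $j\geq3$, and $\gamma=-2$ for even $j\geq2$. Since $\leg7{17}=-1$ and $\leg{15}{17}=1$, we obtain \eqref{goal}.

\subsection{The prime $11$}
Here $(d_1,d_2,d_3,d_4)=(2,3,4,6)$, and
$$J_1=\frac{\Delta}{E_6^2},\qquad J_2=\frac{\Delta^2}{E_4^3E_6^2},\qquad J_3=\frac{\Delta^3}{E_4^3E_6^4}.$$
We compute that
\begin{equation}\label{data11}
\begin{gathered}
U_11\equiv66J_2,\quad U_1J_1\equiv44(J_2+J_3)\pmod{11^2},\qquad U_1J_2\equiv-J_2\pmod{11},\\
U_0J_2\equiv275J_1+968J_2,\quad U_0J_3\equiv990J_1+121J_2\pmod{11^3}.
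\end{gathered}
\end{equation}
Write $\Lambda_j:=11^{-j}L_j=\sum l_\mu J_\mu$. For odd $j$, only $\mu\geq2$ occur. As before, Lemma~\ref{Estimate} shows by induction that for $j\geq1$,
$$v(l_\mu)\geq\frac{11d_\mu-44}{12}\quad(j\text{ odd}),\qquad v(l_\mu)\geq\frac{11d_\mu-28}{12}\quad(j\text{ even}),$$
because these bounds give $\delta(\Lambda_j)\geq-4/12$ and $\delta(\Lambda_j)\geq-2/12$ respectively.

Let $j=2n+1$. Then $\Lambda_j=\alpha J_2+\beta J_3+R$, where $R\equiv0\pmod{11^2}$ and $\delta(R)\geq16/12$. By Lemma~\ref{Estimate}, we have $U_0R\equiv0\pmod{11^3}$. Therefore, \eqref{data11} gives
\begin{align}
\Lambda_{j+1}&\equiv(25\alpha+90\beta)J_1+11(8\alpha+\beta)J_2\pmod{11^2},\label{step1}\\
\Lambda_{j+2}&\equiv(4\alpha+7\beta)J_2+(\alpha+8\beta)J_3\pmod{11}.\nonumber
\end{align}
Modulo $11$ we have $\mat4718=6(I+N)$, where $N=\mat7324$ satisfies $N^2=0$. Starting from $\Lambda_1\equiv6J_2$, we obtain
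\begin{equation}\label{orbit}
(\alpha,\beta)\equiv6^{n+1}(1+7n,\,2n)\pmod{11}.
\end{equation}

We first treat the even index $j+1$. The coefficient of $J_1$ in \eqref{step1} is congruent to $3\cdot6^{n+1}(n+1)$. If $22\nmid j+1$, then $11^{-j-1}F_{j+1}$ is thus a unit multiple of $\eta^{-3}J_1\equiv q^{7/8}+8q^{15/8}+\cdots$ modulo $11$. Both square classes occur here.

If $22\mid j+1$, then that coefficient is divisible by $11$, while $8\alpha+\beta$ is a unit. So $v(F_{j+1})=j+2$, and the reduction of $11^{-j-2}F_{j+1}$ has filtration $57/2\equiv1\pmod{11}$. By (e), both square classes occur again.

We now treat the odd index $j$, for which \eqref{orbit} gives $v(F_j)=j$. Modulo $11$, put
$$S:=J_2/\eta(11z)^3=\eta^{15}E_6=q^{5/8}-2q^{13/8}+\cdots,\qquad S':=J_3/\eta(11z)^3=\eta^{39}E_4.$$
By \eqref{data11}, we have $S|U=0$. By (d) and (b), we have $\Theta^4S\in\cM_{43/2}$ and $\Theta^5S\in\cM_{67/2}$. So $S^-=\frac12(S-(8\Theta)^5S)$ lies in $\cM_{67/2}$ and begins with $-2q^{13/8}$. As $M_{14}$ is spanned by $E_4E_{10}$, fact (a) gives $S^-=-2S'$. Thus
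$$11^{-j}F_j\equiv\alpha S^++(\beta-2\alpha)S'\pmod{11}$$
is the decomposition into square classes. By \eqref{orbit}, the first part vanishes exactly when $j\equiv7\pmod{22}$, and the second exactly when $j\equiv19\pmod{22}$.

Neither part vanishes modulo $11^2$. To see this, we use
$$J_2\equiv q^2-2q^3+16q^4+\cdots,\qquad J_3\equiv q^3+14q^4-19q^5+77q^6+\cdots\pmod{11^2}.$$
The coefficients of $q^2$ and $q^6$ in $\Lambda_j$ are coefficients of $11^{-j}F_j^+$, with $D=5$ and $37$. Those of $q^3$ and $q^4$ are coefficients of $11^{-j}F_j^-$, with $D=13$ and $21$.

If the first two vanish modulo $11^2$, then $\alpha\equiv77\beta\equiv0\pmod{11^2}$. If the last two vanish, then $\beta\equiv2\alpha$ and $44\alpha\equiv0\pmod{11^2}$. In either case $11$ divides both $\alpha$ and $\beta$, contrary to \eqref{orbit}. This proves \eqref{goal} for $p=11$, and completes the proof of Theorem~\ref{Colored}. \qed

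\end{document}
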